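\documentclass{amsart}
\usepackage{amssymb,mathrsfs,hyperref}

\newcommand{\sG}{\mathscr{G}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sQ}{\mathscr{Q}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\sV}{\mathscr{V}}
\newcommand{\sW}{\mathscr{W}}
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\dzz}{\partial_\zeta\partial_{\bar\zeta}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{con}[thm]{Consequence}
\newtheorem{notation}[thm]{Notation}
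\numberwithin{equation}{section}

\title{Equality in the Arakelov inequality forces variation one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a family of complex projective varieties that is smooth away from a normal crossing divisor $S$ in a projective manifold $Y$, where $K_Y+S$ is nef and big. For semistable families, Pfammatter has bounded the slopes of subsheaves of the pluricanonical direct images, with a coefficient that depends on the rank of the Kodaira-Spencer map. We prove this Arakelov inequality without semistability, and with the birational variation in place of the rank. Our main result says that the inequality is strict whenever the variation is at least two. In variation one, only invertible sheaves generated by rational powers of bicanonical forms can attain the bound, up to reflexive hull.

As an application, the $n$-th symmetric power of the uniformizing variation of Hodge structure on a compact ball quotient of dimension at least two never occurs in the middle cohomology of a smooth family of $n$-folds.
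\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of main result}

\subsection{Introduction}

Let $f:X\to Y$ be a surjective morphism of complex projective manifolds with connected fibers. Write $m\ge 1$ for the dimension of $Y$ and $n\ge 1$ for the relative dimension. We fix a simple normal crossing divisor $S\subset Y$ such that $f$ is smooth over $U:=Y\setminus S$, and we assume that $K:=K_Y+S$ is nef and big. Degrees and slopes are taken with respect to $K^{m-1}$. The slope of $\Omega^1_Y(\log S)$ is thus $\mu_0:=K^m/m>0$.

Arakelov inequalities bound the positivity of pluricanonical direct images in terms of $\mu_0$. The following one is due to Viehweg and Zuo when $Y$ is a curve, \cite{VZ01, VZ06}, and to Pfammatter in general.

\begin{thm}[Arakelov inequality, \protect{\cite[Thm.~1.1]{Pfa26}}]\label{thm:P}
Assume that $f$ is semistable in codimension one, and let $k$ be the generic rank of its Kodaira-Spencer map. If $\nu\ge1$ and $0\neq\sW\subseteq (f_*\omega_{X/Y}^{\nu})^{**}$, then $\mu(\sW)\le \nu n\frac{k}{k+1}\mu_0$. \qed
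\end{thm}

For $k=1$ the bound is attained by Teichm\"uller curves, \cite{Mol06}, and by examples derived from them for all values of $m$, $n$ and $\nu$, \cite[Thm.~1.6]{Pfa26}. Strictness is known under assumptions on $\sW$. If $f$ is not birationally isotrivial and $\sW$ maps the general fiber birationally, it was shown by Lu, Yang and Zuo over curves, \cite{LYZ22}, and by Pfammatter over any base, \cite[Thm.~1.5]{Pfa26}. Over curves, Hu, L\"u and Zuo have proved that $\rank\sW\ge2$ suffices, \cite{HLZ26}, as was conjectured in \cite{LYZ22}.

In \cite[Sect.~1.5]{Pfa26}, Pfammatter asks which families attain equality, and whether the coefficient is optimal for $k\ge2$. He also asks whether the theorem of Hu, L\"u and Zuo extends to higher-dimensional bases, whether semistability can be dropped, and whether $k$ can be replaced by the variation. For $k\ge2$, equality cannot be ruled out by an argument about abstract variations of Hodge structure. Indeed, the $n$-th symmetric power of the uniformizing variation on a $k$-dimensional ball quotient has a Hodge line bundle of exactly the critical degree. We will show that equality is nevertheless impossible.

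\subsection{Statement of the main result}

To include families with non-reduced fibers, we work with logarithmic pluricanonical forms.

\begin{notation}
Blowing up $X$ over $S$, we may assume that $\Delta:=f^{-1}(S)_{\rm red}$ has simple normal crossings. Set
$$
\omega_f:=\omega_X(\Delta)\otimes f^*\omega_Y(S)^{-1}\quad\text{and}\quad \sV_\nu=\sV_\nu(f):=(f_*\omega_f^{\nu})^{**}.
$$
If the original family is semistable in codimension one, then $\sV_\nu$ is the sheaf that appears in Theorem~\ref{thm:P}. From now on, $k:=\Var(f)$ denotes the variation, that is, the smallest transcendence degree of a field over which the geometric generic fiber is defined up to birational equivalence. It is at most the rank of the Kodaira-Spencer map.
\end{notation}

\begin{thm}[Arakelov inequality in terms of the variation]\label{thm:ineq}
Every non-zero subsheaf $\sW\subseteq\sV_\nu$ satisfies
\begin{equation}\label{eq:A}
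\mu(\sW)\le \nu n\cdot\frac{k}{k+1}\cdot\mu_0 .
\end{equation}
\end{thm}

Theorem~\ref{thm:ineq} is a modest extension of Theorem~\ref{thm:P}. The main result concerns the case of equality.

\begin{thm}[Equality forces variation one]\label{thm:main}
Assume that $k\ge1$ and that equality holds in \eqref{eq:A}. Then $k=1$ and $\rank\sW=1$. If $s\in H^0(F,\omega_F^\nu)$ spans $\sW$ on a general fiber $F$, then $s^2=q^\nu$ for a form $q\in H^0(F,\omega_F^2)$.
\end{thm}

\begin{rem}
No assumption is made on the Kodaira dimension of the fibers or on the existence of minimal models. The two theorems answer Pfammatter's questions on rank, semistability and variation, and they show that his bound is never attained when the Kodaira-Spencer map has rank at least two. We do not decide whether, for $k\ge2$, the coefficient in \eqref{eq:A} can be lowered by an amount depending only on $n$ and $k$.
\end{rem}

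\subsection{Outline of the paper}

Section~\ref{sec:review} recalls the Higgs bundle that Viehweg and Zuo attach to a pluricanonical form, and Section~\ref{sec:ineq} proves Theorem~\ref{thm:ineq}. Theorem~\ref{thm:main} is shown in Section~\ref{sec:main}. Equality produces a complex hyperbolic metric on the $k$-dimensional space of birational moduli, and a bicanonical form $q_\alpha$ for every cotangent vector $\alpha$ of that space. We then apply the Viehweg-Zuo construction a second time, to the forms $q_\alpha$, and integrate along complex geodesics. This forces equality in a Cauchy-Schwarz inequality, so that all $q_\alpha$ are proportional. Section~\ref{sec:app} contains two applications.

The integration over the foliation by complex geodesics is borrowed from Koziarz and Maubon, \cite{KM17}. The use of the Cauchy-Schwarz inequality is modeled on the classical comparison of the Hodge and Teichm\"uller norms. For families of curves, a closely related statement is Antonakoudis' theorem that no ball of dimension at least two immerses holomorphically and isometrically into a Teichm\"uller space, \cite{Ant17}.

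\section{Review of the Viehweg-Zuo construction}\label{sec:review}

\subsection{Setup of notation}\label{ssec:setup}

Let $Z\to B$ be a smooth projective family of connected $n$-folds over a connected complex manifold, with Kodaira-Spencer map $\kappa$. Let $s$ be a non-zero section of $\omega_{Z/B}^\nu$. Choose an equivariant resolution $\gamma:\widetilde Z\to Z$ of the cyclic cover $\{t^\nu=s\}$, which may be disconnected. In the analytic setting this is done locally over $B$. Call $b\in B$ \emph{good} if $s_b\neq0$ and if $\widetilde Z$ is, near $b$, a smooth family of resolutions of the covers of the fibers. All points outside a nowhere dense analytic subset are good.

Over the good points, let $(E=\bigoplus E^{n-i,i},\theta)$ be the Higgs bundle of the primitive middle cohomology of $\widetilde Z$. We polarize it by $(a,b):=\nu^{-1}\int a\wedge b$, and we write $\langle\cdot,\cdot\rangle$ for the Hodge metric. The root $t$ gives a section $e=s^{1/\nu}$ of $E^{n,0}$ with
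$$
|e|^2=\int_{Z_b}|s|^{2/\nu}.
$$
For a bicanonical form $q$ we write $\|q\|:=\int_{Z_b}|q|$. The operators $\theta_v$ commute, so $\theta_w$ is defined for all $w\in\Sym^iT_B$.

\begin{rem}[Birational invariance]\label{rem:bir}
The construction commutes with base change. The subvariation generated by $E^{n,0}$ is primitive for every polarization. A birational morphism therefore pulls it back isometrically. It follows that the numbers $\langle\theta_we,\theta_{w'}e\rangle$ at general points do not change if we replace $Z$ or $\widetilde Z$ by a birational model. Replacing $s$ by $as$, for a function $a$ on $B$, multiplies them by $|a|^{2/\nu}$.
\end{rem}

\subsection{Fundamental facts about $\boldsymbol{\theta_we}$}

Pull-back followed by multiplication with $t$ gives maps
$$
\rho:H^i\bigl(Z_b,\Omega^{n-i}_{Z_b}\otimes\omega_{Z_b}^{-1}\bigr)\to H^i\bigl(\widetilde Z_b,\Omega^{n-i}_{\widetilde Z_b}\bigr).
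$$
Viehweg and Zuo observed that these commute with the Higgs fields, \cite[Lem.~4.4]{VZ02}. For sections with arbitrary divisor, see \cite[Prop.~2.4]{LYZ22} or \cite[Sect.~3]{Pfa26}.

\begin{fact}[Comparison]\label{fact:comp}
At good points, $\theta_{v_1}\cdots\theta_{v_i}e=\rho\bigl(\kappa(v_1)\lrcorner\cdots\kappa(v_i)\lrcorner\,1\bigr)$. In particular, this class depends only on $Z_b$, on $s_b$ and on the classes $\kappa(v_j)$. \qed
\end{fact}

\begin{con}[Yukawa coupling]\label{con:yuk}
Let $\eta$ be a holomorphic $n$-form on $\widetilde Z_b$ on which the covering group acts by the inverse of the character of $e$. Then $e\eta$ is a rational bicanonical form on $Z_b$. Along any prime divisor of $Z_b$, the multivalued form $e$ has order $\ge0$, and $\eta$ has order $>-1$ because it is square integrable. Hence $e\eta$ is regular. By Serre duality, $\kappa(v)^n\lrcorner\,1\in H^n(Z_b,\omega_{Z_b}^{-1})$ is a linear form $\Upsilon_v$ on $H^0(Z_b,\omega_{Z_b}^2)$. It does not depend on $s$, and Fact~\ref{fact:comp} gives
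$$
(\eta,\theta_v^ne)=\Upsilon_v(e\eta).
$$
\end{con}

The cited comparison also holds for logarithmic forms. It shows that the sections $\theta_we$ below extend to the graded pieces of Deligne's extension with residues in $[0,1)$. Schmid's norm estimates \cite{Sch73} then give the following.

\begin{fact}[Growth]\label{fact:growth}
Let $D=\{z=0\}$ be any prime divisor of $Y$. If $s$ and $w$ are local sections of $\sV_\nu$ and of $\Sym^iT_Y(-\log S)$, then
$$
|\theta_we|=O\bigl(|\log|z||^C\bigr)
$$
near a general point of $D$, for some constant $C$. The same estimate holds near every point of a disc with coordinate $\zeta$, for a smooth projective family over the disc, a holomorphic section $s$, and $w=\partial_\zeta^i$. \qed
\end{fact}

We will often combine this with the removable singularity theorems. A plurisubharmonic function extends across a smooth divisor $\{z=0\}$ if it is bounded above by $o(|\log|z||)$, and it always extends across analytic sets of codimension two.

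\begin{fact}[Curvature, \cite{Sim88, Zuo00}]\label{fact:curv}
Let $G$ be a $\theta$-invariant holomorphic subbundle of the Higgs bundle of a polarized complex variation of Hodge structure. The latter has curvature $R(v,\bar v)=[\theta_v^*,\theta_v]$. If $\sigma$ is a holomorphic frame of $\det G$ and $\mathrm{II}$ is the second fundamental form of $G$, then
$$
\partial_v\partial_{\bar v}\log|\sigma|^2=|\mathrm{II}_v|^2+\bigl|\mathrm{pr}_{G^\perp}\circ\theta_v^*|_G\bigr|^2 .
$$
Thus $\log|\sigma|^2$ is plurisubharmonic. If it is pluriharmonic, then $G$ is parallel and $\theta^*$-invariant. \qed
\end{fact}

\subsection{A Schwarz lemma for bicanonical forms}

Set $b_i:=i(n+1-i)$ and $c_i:=b_1\cdots b_i$, so that $c_0=1$ and $c_n=(n!)^2$. Apply the construction above to a bicanonical form $q$. At a good point, and for a vector $v$ with $\Upsilon_v(q)\ne0$, set
\begin{equation}\label{eq:u}
a_j:=\log\frac{|\theta_v^j\,q^{1/2}|^2}{c_j}\qquad\text{and}\qquad u(v,q):=\sum_{i=1}^n\frac1{b_i}\sum_{j=i}^na_j .
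\end{equation}
Consequence~\ref{con:yuk}, with $\eta=e=q^{1/2}$, shows that these numbers are finite and that
\begin{equation}\label{eq:a0an}
a_0=\log\|q\|,\qquad a_0+a_n\ge 2\log\frac{|\Upsilon_v(q)|}{n!}.
\end{equation}
Replacing $(v,q)$ by $(\lambda v,\lambda' q)$ adds $2j\log|\lambda|+\log|\lambda'|$ to $a_j$. Inequalities of the following type are familiar from the theory of Higgs bundles with Hodge pieces of rank one, see for instance \cite{DL20}.

\begin{lem}\label{lem:schwarz}
Let $Z$ be a smooth projective family over the unit disc, and let $q$ be a section of $\omega^2_{Z/B}$ with $\Upsilon_{\partial_\zeta}(q)\not\equiv0$. Then $u=u(\partial_\zeta,q)$ extends to a subharmonic function on the disc, and
\begin{equation}\label{eq:toda}
\dzz u\ge\sum_{i=1}^n\exp(a_i-a_{i-1}).
\end{equation}
If $\|q\|\le1$ on the whole disc, then $u(0)$ is bounded above by a constant that depends only on $n$.
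\end{lem}

\begin{proof}
Write $e_j:=\theta_{\partial_\zeta}^jq^{1/2}$. Outside a discrete set, the vectors $e_i,\dots,e_n$ form an orthogonal frame of a $\theta$-invariant subbundle. The vector $\theta^*e_i$ is orthogonal to this subbundle, and $\langle\theta^*e_i,e_{i-1}\rangle=|e_i|^2$. Fact~\ref{fact:curv} therefore gives
$$
\dzz\sum_{j\ge i}a_j\ge\frac{|e_i|^2}{|e_{i-1}|^2}=b_i\exp(a_i-a_{i-1}).
$$
This proves \eqref{eq:toda}, and $u$ extends by Fact~\ref{fact:growth}.

There are positive numbers $\beta_i$, depending only on $n$, with $u=\beta_1a_0+\sum\beta_i(a_i-a_{i-1})$. Set $\beta:=\sum\beta_i$. If $a_0\le0$, then $\max_i(a_i-a_{i-1})\ge u/\beta$, and so $\dzz u\ge\exp(u/\beta)$. The Ahlfors-Schwarz lemma yields $\exp(u(0)/\beta)\le2\beta$.
\end{proof}

\section{Proof of Theorem~\ref*{thm:ineq}}\label{sec:ineq}

Apart from Section~\ref{ssec:compare}, we follow the strategy of \cite[Sect.~3]{Pfa26}. We use currents in order to keep track of the case of equality.

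\subsection{Reduction to invertible sheaves}\label{ssec:det}

Let $r:=\rank\sW$. Let $f^{(r)}$ be a log resolution of the main component of the $r$-fold fiber product of $f$, isomorphic to the fiber product over $U$. Away from a subset of codimension two in $Y$, the relative logarithmic cotangent sheaves of $f$ and $f^{(r)}$ are locally free, with determinants $\omega_f$ and $\omega_{f^{(r)}}$. Logarithmic forms pull back to logarithmic forms. We thus obtain an injection
\begin{equation}\label{eq:det}
\det\sW\to\sV_\nu(f^{(r)}),\qquad s_1\wedge\dots\wedge s_r\mapsto\det\bigl(s_i(x_j)\bigr).
\end{equation}
The family $f^{(r)}$ has relative dimension $rn$ and variation at most $k$, and $\deg\det\sW=r\mu(\sW)$. We may therefore assume that $\sW$ is invertible.

Apply Section~\ref{ssec:setup} to a rational section $s$ of $\sW$. Write $\sT:=T_Y(-\log S)$, and let $\sG_i$ be the torsion free quotient of $\Sym^i\sT$ by the generic kernel of $w\mapsto\theta_we$. Set
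$$
\sG:=\bigoplus_{i=0}^n\sG_i,\qquad \sQ:=\sG_1,\qquad r_i:=\rank\sG_i,\qquad R:=\rank\sG .
$$
Choose a dense Zariski open set $Y^\circ\subseteq U$ of good points, with divisorial complement, over which $s$ generates $\sW$ and $w\mapsto\theta_we$ identifies $\sG$ with a subbundle $G=\bigoplus G_i$ of $E$.

\subsection{Comparing $\boldsymbol f$ with a family of maximal variation}\label{ssec:compare}

Jabbusch and Kebekus have shown that the Higgs field of a canonically polarized family comes from the moduli space, by comparing the family with one of maximal variation, \cite[Sect.~3]{JK11}. We need a birational version of their comparison. By definition of $k$, there are surjective morphisms of projective manifolds
\begin{equation}\label{eq:M}
Y\xleftarrow{\ \pi\ }Y'\xrightarrow{\ g\ }M,\qquad\dim M=k,
\end{equation}
and a family $X_M\to M$ whose pull-back to $Y'$ is birational, over $Y'$, to the pull-back of $f$. Here $\pi$ is generically finite and $g$ has connected fibers.

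By Remark~\ref{rem:bir}, we can compute $|\theta_ve|$ on the pull-back of $X_M$. Its Kodaira-Spencer map vanishes on $\ker dg$. Fact~\ref{fact:comp} thus shows that $\theta_ve=0$ for $v\in\ker dg$. Since the $\theta_v$ commute, the generic fiber of $\sG$ is a graded quotient of a polynomial ring in $k$ variables.

\begin{lem}\label{lem:hilb}
We have $(k+1)\sum ir_i\le nkR$. If $k\ge1$ and equality holds, then $r_i=\binom{k+i-1}{i}$ for all $i\le n$.
\end{lem}

\begin{proof}
Passing to an initial ideal, we may assume that $r_i$ counts the monomials of degree $i$ outside a monomial ideal. Count the pairs consisting of such a monomial $x^a$ and a variable $x_j$, with weight $a_j+1$. This gives $(i+1)r_{i+1}\le(i+k)r_i$. Both claims now follow from the identity
\[
\sum_{i=0}^{n-1}(n-i)\bigl((i+k)r_i-(i+1)r_{i+1}\bigr)=\sum_{i=0}^n\bigl(nk-(k+1)i\bigr)r_i. \qedhere
\]
\end{proof}

\subsection{End of proof}\label{ssec:endineq}

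Given a local generator $s$ of $\sW$ and a local frame $w_1,\dots,w_R$ of $\sG$, consider
$$
\Phi:=\log|\theta_{w_1}e\wedge\dots\wedge\theta_{w_R}e|^2 .
$$
By Facts~\ref{fact:growth} and \ref{fact:curv}, these functions are plurisubharmonic and extend across $Y\setminus Y^\circ$. They define a closed positive current $\frac1{2\pi}\ddb\Phi$ on $Y$ in the class $-c_1(\sG)-\frac R\nu c_1(\sW)$.

The sheaf $\sT$ is semistable, \cite{Gue16}, and so are its symmetric powers, \cite{GKP16}. Hence $\mu(\sG_i)\ge-i\mu_0$ whenever $\sG_i\ne0$, and
\begin{equation}\label{eq:chain}
\frac R\nu\deg\sW\le-\deg\sG\le\mu_0\sum ir_i\le R\cdot\frac{nk}{k+1}\cdot\mu_0 .
\end{equation}
Theorem~\ref{thm:ineq} follows. \qed

\section{Proof of Theorem~\ref*{thm:main}}\label{sec:main}

\subsection{Setup and assumptions}

Until Section~\ref{ssec:end}, we assume that $\sW$ is invertible, that $k\ge1$, and that equality holds in \eqref{eq:A}. We keep the notation of Section~\ref{sec:ineq}. The letter $C$ denotes positive constants that may change from line to line. A prime divisor $D\subset Y$ is called \emph{null} if $D\cdot K^{m-1}=0$.

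\begin{lem}\label{lem:null}
A closed positive $(1,1)$-current of degree zero on $Y$ is a linear combination of null divisors.
\end{lem}

\begin{proof}
In Siu's decomposition $\sum a_D[D]+T$, all terms have degree zero. The class of $T$ is modified nef, so it is pseudo-effective on every prime divisor, \cite[Props.~2.4 and 3.2]{Bou04}. Write $K\equiv A+A'$ with $A$ ample and $A'$ effective. Then
$$
(K^{m-1}-A^{m-1})\cdot T=\sum_j K^j\cdot A^{m-2-j}\cdot A'\cdot T\ge0 .
$$
Thus $A^{m-1}\cdot T\le0$, and $T=0$.
\end{proof}

All inequalities in \eqref{eq:chain} are now equalities. Lemmas~\ref{lem:hilb} and \ref{lem:null} have the following consequences.

\begin{con}\label{con:eq}
The sheaf $\sQ$ has rank $k$, and $\sG_i=\Sym^i\sQ$ for $i\le n$ wherever $\sQ$ is locally free. The function $\Phi$ is pluriharmonic on $Y^\circ$, so $G$ is a complex subvariation of Hodge structure.

Let $D=\{z=0\}$ be a component of $Y\setminus Y^\circ$. Near a general point of $D$, the Gram matrix of a frame $\theta_{w_j}e$ has entries $O(|\log|z||^C)$. Its determinant $\exp\Phi$ is comparable to a power of $|z|$, and the exponent is zero unless $D$ is null. The inverse matrix is therefore $O(|\log|z||^C)$ if $D$ is not null, and $O(|z|^{-C})$ in any case.
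\end{con}

\subsection{Construction of a complex hyperbolic metric}

The next statement is in the spirit of the uniformization results of \cite{Sim88, VZ07}. We use the same letter for a tangent vector and for its image in $\sQ$. A metric $h$ on $\sQ$ thus gives a semipositive $(1,1)$-form $\omega_h$.

\begin{prop}\label{prop:ball}
There is a Hermitian metric $h$ on $\sQ|_{Y^\circ}$ such that
\begin{align}
\langle\theta_w^ie,\theta_v^ie\rangle&=c_i\,h(w,v)^i\,|e|^2 \qquad (0\le i\le n),\label{eq:fock}\\
\ddb\log|e|^2&=-n\,\omega_h,\label{eq:curvL}\\
R^{\sQ}(v,\bar v)w&=-h(v,v)\,w-h(w,v)\,v.\label{eq:curvQ}
\end{align}
\end{prop}

\begin{proof}
The Lie algebra $\mathfrak g:=\End(\sO\oplus\sQ)$ acts faithfully on $\Sym^n(\sO\oplus\sQ)$, by derivations. By Consequence~\ref{con:eq}, we can identify $G$ with this symmetric power in such a way that $e$ spans $\Sym^n\sO$ and $\theta_v$ is the action of $v\in\Hom(\sO,\sQ)\subset\mathfrak g$. Then $\mathfrak g$ is a $\theta$-invariant subbundle of $\End(G)$.

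The determinant of $\mathfrak g$ has a canonical frame $\sigma$, and $\log|\sigma|^2$ is plurisubharmonic on $Y^\circ$. By Consequence~\ref{con:eq}, this function extends across the divisors that are not null, and it grows at most logarithmically along the others. After adding a large multiple of the null components of $Y\setminus Y^\circ$, we obtain from $\ddb\log|\sigma|^2$ a closed positive current of degree zero. By Lemma~\ref{lem:null}, it vanishes on $Y^\circ$. Fact~\ref{fact:curv} now shows that $[\theta_v^*,\mathfrak g]\subseteq\mathfrak g$.

Every derivation of $\mathfrak{sl}_{k+1}$ is inner, and $\mathfrak{sl}_{k+1}$ acts irreducibly on the fibers of $G$. Since $\mathfrak g$ contains the scalars, we conclude that $\theta_v^*\in\mathfrak g$. This operator maps $G_i$ to $G_{i-1}$, so it is the action of a covector $v^\flat\in\Hom(\sQ,\sO)$. Set $h(w,v):=v^\flat(w)$. Then
$$
(\theta_v^*)^i\theta_w^ie=\frac{n!\,i!}{(n-i)!}\,h(w,v)^ie=c_i\,h(w,v)^ie .
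$$
This is \eqref{eq:fock}, and the case $i=1$ shows that $h$ is a Hermitian metric. The curvature $[\theta_v^*,\theta_v]$ acts on $G_0$ as $n\,h(v,v)$. On $G_1$ it acts as $w\mapsto(n-1)h(v,v)w-h(w,v)v$. This gives \eqref{eq:curvL}, and it gives \eqref{eq:curvQ} because $\sQ=\Hom(G_0,G_1)$.
\end{proof}

\subsection{Construction of the forms $\boldsymbol{q_\alpha}$}

The complex conjugate of $G$ is again a subvariation. Its part $\overline{G_n}$ is therefore a holomorphic subbundle of $E^{n,0}$, and it is dual to $G_n$. Given $\alpha\in\sQ^*$, let $\eta_\alpha\in\overline{G_n}$ be the form with
$$
(\eta_\alpha,\theta_v^ne)=n!\,\alpha(v)^n\quad\text{for all }v,\qquad\text{and set}\qquad q_\alpha:=e\,\eta_\alpha .
$$
By Consequence~\ref{con:yuk}, this is a regular bicanonical form on the fiber. It depends holomorphically on $\alpha$, and it does not change when $s$ is rescaled. If $\alpha=v^\flat$, then \eqref{eq:fock} shows that $\eta_\alpha$ is a multiple of the conjugate of $\theta_v^ne$, and that $|\eta_\alpha|=|\alpha|_h^n/|e|$. We obtain
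\begin{equation}\label{eq:CS}
\Upsilon_v(q_\alpha)=n!\,\alpha(v)^n\qquad\text{and}\qquad\|q_\alpha\|\le|e|\cdot|\eta_\alpha|=|\alpha|_h^n ,
\end{equation}
where the inequality is that of Cauchy-Schwarz.

\begin{prop}\label{prop:red}
To prove Theorem~\ref{thm:main} for invertible $\sW$, it suffices to show that $\|q_\alpha\|=|\alpha|_h^n$ for all $\alpha$ over a general point of $Y$.
\end{prop}

\begin{proof}
For $\alpha\neq0$, equality in \eqref{eq:CS} means that the rational function $q_\alpha^\nu/s^2$ on the fiber has constant modulus. It is thus a non-zero constant. In particular, all $q_\alpha$ are proportional. But $q_\alpha$ is the image of $\alpha^n$ under an injective linear map defined on $\Sym^n\sQ^*$. Hence $k=\rank\sQ=1$.
\end{proof}

\subsection{Descent to $\boldsymbol M$}

Since $\sQ$ has rank $k$, we have $\pi^*\sQ=g^*T_M$ at general points of $Y'$. Along a general fiber of $g$, a local generator of $\pi^*\sW$ is a holomorphic map $y\mapsto s(y)$ to a fixed space $H^0(F,\omega_F^\nu)$. By \eqref{eq:curvL}, the function $\log|e|^2$ is pluriharmonic along this fiber. We may therefore rescale $s$ locally so that $\int_F|s(y)|^{2/\nu}=1$. The integrand is plurisubharmonic in $y$ and its integral is constant, so it is pluriharmonic in $y$. This forces $s(y)$ to be constant.

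The line spanned by $s$ thus comes from a pluricanonical form on the generic fiber of $X_M\to M$. By Remark~\ref{rem:bir} and Fact~\ref{fact:curv}, the subvariation $G$, the metric $h$ and the forms $q_\alpha$ all come from a dense Zariski open set $M^\circ\subseteq M$. Formulas \eqref{eq:fock}--\eqref{eq:CS} hold there, with $\sQ=T_{M^\circ}$. We write $\omega$ for the form of $h$ on $M^\circ$. By \eqref{eq:curvL} and \eqref{eq:curvQ}, it is a K\"ahler form, locally isometric to the form $-\ddb\log(1-|z|^2)$ on the unit ball.

Shrinking $M^\circ$, we may assume that $g$ is smooth over $M^\circ$ and that every fiber over $M^\circ$ meets $\pi^{-1}(Y^\circ)$. Blowing up $M$ and $Y'$, we may also assume that $\Gamma:=M\setminus M^\circ$ is a simple normal crossing divisor.

Let $P\to M^\circ$ be the bundle of tangent lines, and represent its points by unit vectors. The tangent lifts of the local complex geodesics form a foliation of $P$. The Liouville measure of $P$ is locally the product of the area measure of the leaves and a transverse measure. Indeed, the space $U(k,1)/(U(1,1)\times U(k-1))$ of complex geodesics carries an invariant measure, cf.~\cite{KM17}. Let $\mathscr D$ be the Laplacian along the leaves, normalized so that $\mathscr D\chi(v)=\partial_v\partial_{\bar v}\chi$ for functions $\chi$ on $M^\circ$.

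Apply Section~\ref{ssec:setup} to the form $q_\alpha$ over the total space of $T^*_{M^\circ}$. Almost all $\alpha$ are good, so \eqref{eq:u} defines a function
$$
\hat u(v):=u(v,q_{v^\flat})
$$
almost everywhere on $P$.

\begin{prop}\label{prop:sub}
The function $\hat u$ extends to a subharmonic function on almost every local leaf, and
$$
\mathscr D\hat u(v)\ge-2\log\|q_{v^\flat}\|\ge0 .
$$
\end{prop}

\begin{proof}
Choose ball coordinates $(\zeta,z_2,\dots,z_k)$ in which the leaf is the $\zeta$-axis, and set $H:=(1-|\zeta|^2)^{-2}$. The unit tangent vector is $v=H^{-1/2}\partial_\zeta$, and $v^\flat=H^{1/2}d\zeta$. Let $a_j$ and $\hat a_j$ be the numbers \eqref{eq:u} for $(\partial_\zeta,q_{d\zeta})$ and for $(v,q_{v^\flat})$, respectively. Then $a_j=\hat a_j+(j-\frac n2)\log H$. Since $\sum_{j\ge i}(j-\frac n2)=b_i/2$, we have
$$
u(\partial_\zeta,q_{d\zeta})=\hat u+\tfrac n2\log H .
$$
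Now $\mathscr D=H^{-1}\dzz$ and $\mathscr D\log H=2$. Lemma~\ref{lem:schwarz} gives
$$
\mathscr D\hat u\ge\sum_{i=1}^n\bigl(\exp(\hat a_i-\hat a_{i-1})-1\bigr)\ge\hat a_n-\hat a_0 .
$$
Finally, $\hat a_n\ge-\hat a_0=-\log\|q_{v^\flat}\|\ge0$ by \eqref{eq:a0an} and \eqref{eq:CS}.
\end{proof}

If $M^\circ$ were compact, we could now integrate over $P$ and apply Proposition~\ref{prop:red}. In general we must control $\hat u$ near $\Gamma$. This uses the smoothness of $f$ over all of $U$ once more.

\subsection{Estimates on $\boldsymbol Y$}

For a divisor $D$, we write $|\sigma_D|$ for the norm of its canonical section in a smooth metric. Fix an ample divisor $A$ on $Y$. For rational $\varepsilon>0$, the class $K+\varepsilon A$ is ample. The Monge-Amp\`ere theory of \cite{Kob84, TY87} then provides a K\"ahler form $\omega_\varepsilon$ on $U$, in the class $2\pi c_1(K+\varepsilon A)$, with
$$
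\Ric\omega_\varepsilon\ge-\omega_\varepsilon .
$$
This form is quasi-isometric to the Poincar\'e metric along $S=\{z_1\cdots z_l=0\}$, and its local potentials are $-\sum\log\log^2|z_j|^2+O(1)$. See also \cite{Gue16}.

\begin{lem}\label{lem:yau}
We have $\omega_h\le\omega_\varepsilon$ on $Y^\circ$, for every $\varepsilon$.
\end{lem}

\begin{proof}
Let $w$ be a local holomorphic vector field on $U$. By \eqref{eq:curvQ}, the logarithm of $h(w,w)=|\theta_we|^2/(n|e|^2)$ is plurisubharmonic on $Y^\circ$. Near a general point of a divisor in $U$, rescale $s$ so that it is regular and vanishes on no fiber. Then $|e|$ is bounded below, and Fact~\ref{fact:growth} shows that $\log h(w,w)$ extends. Hence $h$ is locally bounded on $U$.

On discs in $U$ that are centered in $Y^\circ$, Equation~\eqref{eq:curvQ} gives $\dzz\log h(\partial_\zeta,\partial_\zeta)\ge2h(\partial_\zeta,\partial_\zeta)$. By the Ahlfors-Schwarz lemma, $h$ has at most Poincar\'e growth along $S$. The function $t:=\tr_{\omega_\varepsilon}\omega_h$ is therefore bounded.

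We conclude as in Yau's Schwarz lemma. The Chern-Lu inequality and \eqref{eq:curvQ} give $\tr_{\omega_\varepsilon}\ddb\log t\ge t-1$. Normalize $|\sigma|:=|\sigma_{Y\setminus Y^\circ}|\le1$. For $\delta>0$, the function $t|\sigma|^{2\delta}$ attains its maximum in $Y^\circ$. At that point $t\le1+C\delta$, with $C$ independent of $\delta$. Letting $\delta\to0$, we find $t\le1$.
\end{proof}

Let $N_Y$ be the union of the null components of $Y\setminus Y^\circ$. Let $\Sigma_Y$ be the union of $N_Y$ and the locus where $\sQ$ is not locally free. All divisorial components of $\Sigma_Y$ are null. Consider the functions
$$
d:=\min\{1,\dist(\cdot,\Sigma_Y)\},\qquad\ell:=2+\bigl|\log|\sigma_S|\bigr|,\qquad\Lambda:=\ell/d\ge2 .
$$

\begin{lem}\label{lem:boundY}
For almost all pairs $(y',v)$, where $y'\in Y'$ and $v$ is a unit tangent vector at $g(y')$, we have $\hat u(v)\le C\log\Lambda(\pi(y'))$.
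\end{lem}

\begin{proof}
Fix a smooth metric on $\sT$. We claim that the $k$ non-zero singular values of $\sT\to(\sQ,h)$ lie between $\Lambda^{-C}$ and $C$. The upper bound follows from Lemma~\ref{lem:yau}. For the lower bound, let $\det h$ be the squared norm of a local frame of the invertible sheaf $\det\sQ$ on $Y$, and let $\varphi_1$ be a local potential of $\omega_1$. By \eqref{eq:curvQ} we have $\ddb\log\det h=(k+1)\omega_h$. If $z_N$ is a local equation of $N_Y$, then
$$
(k+1)\varphi_1-\log\det h+C\log|z_N|
$$
is plurisubharmonic on $Y^\circ$, by Lemma~\ref{lem:yau}. For large $C$ it extends across $Y\setminus Y^\circ$, by Consequence~\ref{con:eq}, and is thus locally bounded above. This gives $\det h\ge\Lambda^{-C}$. The map $\bigwedge^k\sT\to\det\sQ$ is surjective outside $\Sigma_Y$. By the \L ojasiewicz inequality, its norm in local frames is at least $\Lambda^{-C}$. The claim follows.

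Now set $y:=\pi(y')$ and view $v$ as a unit vector of $\sQ$ at $y$. By the claim, $v$ lifts to a vector $w\in\sT$ with $C^{-1}\le|w|\le\Lambda^C$. Work in one of finitely many charts in which $S=\{z_1\cdots z_l=0\}$, and consider the unit disc
$$
\zeta\mapsto\bigl(y_1\exp(\lambda_1\zeta),\dots,y_l\exp(\lambda_l\zeta),\ y_{l+1}+\lambda_{l+1}\zeta,\dots,y_m+\lambda_m\zeta\bigr)
$$
whose derivative at $0$ is $\lambda w$, where $\lambda:=d(y)/(C|w|)$. Then $\Lambda^{-C}\le\lambda\le C$. The disc lies in $U\setminus\Sigma_Y$, and $\Lambda$ varies on it by a bounded factor.

Express $v^\flat$ in terms of fixed local generators of the coherent sheaf $\sQ^*\subseteq\sT^*$. By the \L ojasiewicz inequality, this can be done with coefficients of size at most $\Lambda^C$. Keeping the coefficients constant, we extend $v^\flat$ to a holomorphic section $\alpha$ of $\sQ^*$ along the disc. By the claim, $|\alpha|_h\le\Lambda(y)^C$. The form $q_\alpha$ is defined outside the discrete set where the disc leaves $Y^\circ$, and $\|q_\alpha\|\le\Lambda(y)^C$ by \eqref{eq:CS}. Since $f$ is smooth over the disc, $q_\alpha$ is locally bounded and extends holomorphically.

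Lemma~\ref{lem:schwarz} now gives $u\bigl(\lambda w,\Lambda(y)^{-C}q_{v^\flat}\bigr)\le C$. For almost all $(y',v)$ we have $u(w,q_{v^\flat})=\hat u(v)$, by Remark~\ref{rem:bir} and Fact~\ref{fact:comp}. Undoing the rescaling proves the lemma.
\end{proof}

\subsection{Estimates on $\boldsymbol M$}

Set $\tau:=\log|\sigma_\Gamma|^2$, normalized so that $\tau\le-2$. Let $\omega_\Gamma$ be a standard K\"ahler form of Poincar\'e type on $M^\circ$. The Ahlfors-Schwarz lemma gives $0\le\omega\le C\omega_\Gamma$. Both $\omega$ and $C\omega_\Gamma-\omega$ therefore extend by zero to closed positive currents on $M$, and the local potentials of $\omega$ are $O(\log|\tau|)$. In particular, $\omega$ has no Lelong numbers. Its class $L$ is thus nef, \cite{Dem92}, and $L$ is compatible with further blow-ups of $M$ inside $\Gamma$.

\begin{lem}\label{lem:stokes}
If $\vartheta$ is a smooth closed $(1,1)$-form on $M$, then $\int_{M^\circ}\vartheta\wedge\omega^{k-1}=[\vartheta]\cdot L^{k-1}$.
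\end{lem}

\begin{proof}
Write $\omega=\omega'+\ddb\varphi$, where $\omega'$ is smooth on $M$ and $\varphi=O(\log|\tau|)$. Then $\varphi$ is integrable with respect to $\omega_\Gamma^k$. Cut-off functions of $\varepsilon\log|\tau|$ have compact support in $M^\circ$, and their complex Hessians are $O(\varepsilon)$ with respect to $\omega_\Gamma$. Integration by parts thus shows that $\int\ddb\varphi\wedge\eta=0$ for every closed $(k-1,k-1)$-form $\eta$ that is bounded with respect to $\omega_\Gamma$. We can therefore replace the factors $\omega$ by $\omega'$, one at a time.
\end{proof}

\begin{prop}\label{prop:boundM}
After blowing up $M$ inside $\Gamma$, there is a reduced divisor $N\subseteq\Gamma$ with $N\cdot L^{k-1}=0$ such that, writing $\tau_N:=\log|\sigma_N|^2\le0$,
$$
\hat u\le C\bigl(\log|\tau|+|\tau_N|\bigr)\qquad\text{almost everywhere on }P .
$$
\end{prop}

\begin{proof}
By Lemma~\ref{lem:yau}, the form $\pi^*\omega_\varepsilon-g^*\omega$ is semipositive on a dense Zariski open subset of $Y'$. Its local potentials have at most $\log\log$ growth in absolute value. It therefore extends to a closed positive current without Lelong numbers. Letting $\varepsilon\to0$, we see that the class
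\begin{equation}\label{eq:nef}
\pi^*K-\tfrac1{2\pi}\,g^*L\quad\text{is nef.}
\end{equation}

Consider the open set of points of $Y'\setminus\pi^{-1}(\Sigma_Y)$ at which $g$ is flat. Its image is Zariski open and contains $M^\circ$. Let $\Sigma_M$ be the complement of this image. We claim that $\Sigma_M$ contains no prime divisor $D$ with $D\cdot L^{k-1}>0$. For such a divisor we have
$$
g^*D\cdot g^*L^{k-1}\cdot\pi^*K^{m-k}>0,
$$
because $\pi^*K$ is nef and big on the general fiber of $g$. Some component $D'$ of $g^*D$ thus satisfies $D'\cdot g^*L^{k-1}\cdot\pi^*K^{m-k}>0$. This component dominates $D$, so $g$ is flat at its generic point. By \eqref{eq:nef}, we also have $D'\cdot\pi^*K^{m-1}>0$. Hence $\pi(D')$ is a divisor that is not null, and it is not contained in $\Sigma_Y$. This proves the claim.

We may assume that all distances and norms are semi-algebraic. Consider the semi-algebraic functions
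\begin{align*}
d_1(p)&:=\max\{d(\pi(y')) : g(y')=p\},\\
d_2(p)&:=\sup\{|\sigma_S|(\pi(y')) : g(y')=p,\ d(\pi(y'))>d_1(p)/2\}.
\end{align*}
Flat morphisms are open, so $d_1$ is locally bounded away from zero on $M\setminus\Sigma_M$. Over $M^\circ$, the map $g$ is a proper submersion whose fibers are irreducible and not contained in $\pi^{-1}(S)$. Hence $d_2$ is locally bounded away from zero on $M^\circ$. By the \L ojasiewicz inequality, $d_1$ and $d_2$ are bounded below by constant multiples of powers of the distances to $\Sigma_M$ and to $\Gamma$, respectively.

Blow up $M$ so that the preimage of $\Sigma_M$ becomes a divisor $N$. The claim and the projection formula give $N\cdot L^{k-1}=0$. For each $p\in M^\circ$, we have found a non-empty open subset of $g^{-1}(p)$ on which $|\log d|\le C(1+|\tau_N(p)|)$ and $\ell\le C|\tau(p)|$. It remains to apply Lemma~\ref{lem:boundY}.
\end{proof}

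\subsection{Integration along the geodesics}

\begin{prop}\label{prop:int}
We have $\|q_{v^\flat}\|=1$ for every unit tangent vector $v$ of $M^\circ$.
\end{prop}

\begin{proof}
Set $\tilde u:=\log(1+\exp\hat u)\ge0$. By Proposition~\ref{prop:sub} and convexity, $\tilde u$ is subharmonic on almost every local leaf, and
$$
\mathscr D\tilde u\ge J:=-\frac{2\exp\hat u}{1+\exp\hat u}\,\log\|q_{v^\flat}\|\ge0 .
$$
Fix $\delta>0$. By Proposition~\ref{prop:boundM}, there is a constant $C_\delta$ such that
$$
\tilde u\le\Psi:=-\delta\tau-C\tau_N+C_\delta .
$$
The form $\ddb\Psi$ extends smoothly to $M$, where it represents $2\pi(\delta\Gamma+CN)$.

Choose a smooth, convex, non-decreasing function $\xi$ on $(-\infty,0]$ that vanishes on $(-\infty,-2]$ and satisfies $\xi(0)=1$. The functions $\chi_\varepsilon:=\xi(\varepsilon\tau)$ have compact support in $M^\circ$ and increase to $1$ as $\varepsilon\to0$. Let $\omega_0$ be a K\"ahler form on $M$ with $\ddb\tau\ge-\omega_0$. Then
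$$
\vartheta_\varepsilon:=\ddb\chi_\varepsilon+\varepsilon\,\xi'(\varepsilon\tau)\,\omega_0
$$
is semipositive and dominates $\ddb\chi_\varepsilon$. We integrate by parts along the leaves, using the local product structure of the Liouville measure, and then integrate over the fibers of $P\to M^\circ$. With a suitable normalization of the measure, this gives
\begin{align*}
\int_P\chi_\varepsilon J&\le\int_P\tilde u\cdot\mathscr D\chi_\varepsilon\le\int_{M^\circ}\Psi\,\vartheta_\varepsilon\wedge\omega^{k-1}\\
&=\int_{M^\circ}\chi_\varepsilon\,\ddb\Psi\wedge\omega^{k-1}+\int_{M^\circ}\varepsilon\Psi\,\xi'(\varepsilon\tau)\,\omega_0\wedge\omega^{k-1}.
\end{align*}
Let $\varepsilon\to0$. By Lemma~\ref{lem:stokes}, the first summand tends to $2\pi\delta\,\Gamma\cdot L^{k-1}$, because $N\cdot L^{k-1}=0$. The functions $\varepsilon\Psi\,\xi'(\varepsilon\tau)$ are uniformly bounded and tend to zero pointwise, so the second summand tends to zero. Since $\delta$ was arbitrary, $J=0$ almost everywhere. The function $\hat u$ is finite almost everywhere and $\|q_{v^\flat}\|$ is continuous. The assertion follows.
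\end{proof}

\subsection{End of proof of Theorem~\ref{thm:main}}\label{ssec:end}

Propositions~\ref{prop:red} and \ref{prop:int} prove the theorem for invertible sheaves. Passing to the reflexive hull, they prove it whenever $\rank\sW=1$.

Suppose now that $k\ge1$ and that a sheaf $\sW$ of rank at least two attains the bound. Theorem~\ref{thm:ineq}, applied to its subsheaves, shows that $\sW$ is semistable. The image of $\Sym^3\sW$ in $\sV_{3\nu}$ therefore has slope at least $3\mu(\sW)$. It attains the bound as well, and its rank is at least two. We may thus assume that $\nu\ge3$.

Let $r\ge2$ be the rank of $\sW$, and consider the inclusion \eqref{eq:det}. Since $k/(k+1)$ increases strictly with $k$, Theorem~\ref{thm:ineq} shows that $f^{(r)}$ has variation exactly $k$ and that $\det\sW$ attains the bound for $f^{(r)}$. By the invertible case, the square of
$$
s=\det\bigl(s_i(x_j)\bigr)\in H^0\bigl(F^r,\omega_{F^r}^\nu\bigr)
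$$
is a $\nu$-th power. As $\nu\ge3$, no restriction of $s$ to a subvariety can vanish to order exactly one along a divisor.

Fix general points $x_3,\dots,x_r\in F$. Then $s$ takes the form $s'(x_1)s''(x_2)-s''(x_1)s'(x_2)$, with linearly independent sections $s'$ and $s''$. For general $x_2$, this section vanishes in $x_1$ to order one along a general fiber of the non-constant function $s'/s''$. This contradiction completes the proof. \qed

\section{Application of Theorem~\ref*{thm:main} to semistable families and ball quotients}\label{sec:app}

In the setting of Theorem~\ref{thm:P}, the case of equality is governed by a single line of bicanonical forms.

\begin{cor}[Semistable families that attain the bound]
Assume that $f$ is semistable in codimension one and not birationally isotrivial. Equality holds in \eqref{eq:A} for some $\nu$ and $\sW$ if and only if $\Var(f)=1$ and $\sV_2$ contains a saturated invertible subsheaf $\sN$ of degree $n\mu_0$. In this case $\sN$ is unique, and every sheaf $\sW\subseteq\sV_\nu$ that attains the bound satisfies $\sW^2\subseteq\sN^\nu$ inside $\sV_{2\nu}$.
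\end{cor}

\begin{proof}
If $k=1$, then such a sheaf $\sN$ attains the bound for $\nu=2$. Conversely, assume that $\sW$ attains the bound. The form $q$ of Theorem~\ref{thm:main} is unique up to a scalar, so it defines a saturated invertible subsheaf $\sN\subseteq\sV_2$. Over the generic point of any prime divisor of $Y$, the fiber of the semistable family is reduced. A local generator of $\sN$ is non-zero on some component of that fiber, and so are its powers. Hence $\sN^\nu$ is saturated in $\sV_{2\nu}$ and contains $\sW^2$. It follows that $\deg\sN\ge n\mu_0$, and Theorem~\ref{thm:ineq} gives equality.

Two different sheaves $\sN$ would span a subsheaf of rank two that attains the bound. This is excluded by Theorem~\ref{thm:main}.
\end{proof}

Finally, we return to the variation of Hodge structure mentioned in the Introduction. Let $Y$ be a smooth compact quotient of the $m$-dimensional ball by a torsion free lattice in $SU(m,1)$. The standard representation defines a complex variation $\mathbb V$ of weight one, whose Hodge bundle $V^{1,0}$ is a line bundle with $(m+1)\,c_1(V^{1,0})=K_Y$.

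\begin{cor}[Families over ball quotients]
Assume that $m\ge2$, and let $f:X\to Y$ be a smooth projective family of connected $n$-folds. Then $R^nf_*\mathbb C$ contains no subvariation of the form $\Sym^n\mathbb V\otimes\mathbb U$, where $\mathbb U\ne0$ is unitary of type $(0,0)$.
\end{cor}

\begin{proof}
The $(n,0)$-part of such a subvariation would be a subsheaf of $\sV_1$ of slope $nK_Y^m/(m+1)=n\frac m{m+1}\mu_0$. Since $k\le m$, Theorem~\ref{thm:ineq} would give $k=m$ and equality in \eqref{eq:A}. This contradicts Theorem~\ref{thm:main}.
\end{proof}

\begin{thebibliography}{GKP16}

\bibitem[Ant17]{Ant17} S.~Antonakoudis, \emph{Teichm\"uller spaces and bounded symmetric domains do not mix isometrically}, Geom. Funct. Anal. \textbf{27} (2017).

\bibitem[Bou04]{Bou04} S.~Boucksom, \emph{Divisorial Zariski decompositions on compact complex manifolds}, Ann. Sci. \'Ecole Norm. Sup. \textbf{37} (2004).

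\bibitem[DL20]{DL20} S.~Dai and Q.~Li, \emph{On cyclic Higgs bundles}, Math. Ann. \textbf{376} (2020).

\bibitem[Dem92]{Dem92} J.-P.~Demailly, \emph{Regularization of closed positive currents and intersection theory}, J. Algebraic Geom. \textbf{1} (1992).

\bibitem[GKP16]{GKP16} D.~Greb, S.~Kebekus and T.~Peternell, \emph{Movable curves and semistable sheaves}, Int. Math. Res. Not. (2016).

\bibitem[Gue16]{Gue16} H.~Guenancia, \emph{Semistability of the tangent sheaf of singular varieties}, Algebr. Geom. \textbf{3} (2016).

\bibitem[HLZ26]{HLZ26} Hu, L\"u and Zuo, 2026, Theorem~A, as quoted in \cite[Thm.~1.7]{Pfa26}.

\bibitem[JK11]{JK11} K.~Jabbusch and S.~Kebekus, \emph{Positive sheaves of differentials coming from coarse moduli spaces}, Ann. Inst. Fourier \textbf{61} (2011).

\bibitem[Kob84]{Kob84} R.~Kobayashi, \emph{K\"ahler-Einstein metric on an open algebraic manifold}, Osaka J. Math. \textbf{21} (1984).

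\bibitem[KM17]{KM17} V.~Koziarz and J.~Maubon, \emph{Maximal representations of uniform complex hyperbolic lattices}, Ann. of Math. \textbf{185} (2017).

\bibitem[LYZ22]{LYZ22} X.~Lu, J.~Yang and K.~Zuo, \emph{Strict Arakelov inequality for a family of varieties of general type}, Electron. Res. Arch. \textbf{30} (2022).

\bibitem[M\"ol06]{Mol06} M.~M\"oller, \emph{Variations of Hodge structures of a Teichm\"uller curve}, J. Amer. Math. Soc. \textbf{19} (2006).

\bibitem[Pfa26]{Pfa26} C.~Pfammatter, \emph{Arakelov inequalities over higher-dimensional bases and the Kodaira-Spencer map}, arXiv:2612.23865.

\bibitem[Sch73]{Sch73} W.~Schmid, \emph{Variation of Hodge structure: the singularities of the period mapping}, Invent. Math. \textbf{22} (1973).

\bibitem[Sim88]{Sim88} C.~Simpson, \emph{Constructing variations of Hodge structure using Yang-Mills theory and applications to uniformization}, J. Amer. Math. Soc. \textbf{1} (1988).

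\bibitem[TY87]{TY87} G.~Tian and S.-T.~Yau, \emph{Existence of K\"ahler-Einstein metrics on complete K\"ahler manifolds and their applications to algebraic geometry}, Mathematical aspects of string theory, World Scientific, 1987.

\bibitem[VZ01]{VZ01} E.~Viehweg and K.~Zuo, \emph{On the isotriviality of families of projective manifolds over curves}, J. Algebraic Geom. \textbf{10} (2001).

\bibitem[VZ02]{VZ02} E.~Viehweg and K.~Zuo, \emph{Base spaces of non-isotrivial families of smooth minimal models}, Complex geometry (G\"ottingen, 2000), Springer, 2002.

\bibitem[VZ06]{VZ06} E.~Viehweg and K.~Zuo, \emph{Numerical bounds for semi-stable families of curves or of certain higher-dimensional manifolds}, J. Algebraic Geom. \textbf{15} (2006).

\bibitem[VZ07]{VZ07} E.~Viehweg and K.~Zuo, \emph{Arakelov inequalities and the uniformization of certain rigid Shimura varieties}, J. Differential Geom. \textbf{77} (2007).

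\bibitem[Zuo00]{Zuo00} K.~Zuo, \emph{On the negativity of kernels of Kodaira-Spencer maps on Hodge bundles and applications}, Asian J. Math. \textbf{4} (2000).

\end{thebibliography}

\end{document}
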